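\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title{Local estimates and a local limit theorem for the\\ largest cluster in $2D$ critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M_n$ be the number of vertices in the largest open cluster of $[-n,n]^2$ for (near-)critical bond percolation on the square lattice, and let $s(n)=n^2\pi(n)$, with $\pi(n)$ the one-arm probability. Van den Berg and Conijn proved that $\M_n$ lies between $as(n)$ and $bs(n)$ with probability bounded away from $0$. We show that \emph{each single integer} in this interval has probability of order $1/s(n)$. More generally, we give upper and lower bounds of the same form for $\P(\M_n=k)$, for every $k$ from $1$ to the volume of the box. Each subsequential limit of $\M_n/s(n)$ has a smooth density which is positive on $(0,\infty)$, and the convergence holds in the local sense. On the triangular lattice this gives a local limit theorem along the full sequence, and we find the logarithmic asymptotics of the density at $0$ and at $\infty$. We also determine, up to constants, the probability that the critical cluster of the origin has exactly $k$ vertices.
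\end{abstract}

\section{Introduction and main results}\label{sec:intro}

We work with bond percolation with parameter $p$ on $\Z^2$; see \cite{G99} for background. Put $\La_n=[-n,n]^2\cap\Z^2$ and $\La_n(v)=v+\La_n$, and write $\partial$ for the inner vertex boundary. A \emph{cluster of} $\La_n$ is a connected component of the graph formed by the vertices and the open edges of $\La_n$. Its \emph{size} is its number of vertices, and $\M_n$ is the largest of these sizes. We write
\[
 \pi_p(n)=\P_p(O\lra\partial\La_n),\qquad \pi(n)=\pi_{1/2}(n),\qquad s(n)=n^2\pi(n).
\]

Borgs, Chayes, Kesten and Spencer \cite{BCKS99,BCKS01} showed that $\M_n$ is of order $s(n)$ at and near $p=1/2$. Van den Berg and Conijn \cite{BC12} proved that, for fixed $0<a<b$, the probability that $\M_n/s(n)\in(a,b)$ stays bounded away from $0$. In \cite{BC13}, refining an argument of J\'arai \cite{J03}, they showed that at $p=1/2$ this probability is small if the interval is short. Kiss \cite{Ki14} found the order of the logarithm of the upper tail. For critical site percolation on the triangular lattice, Camia, Conijn and Kiss \cite{CCK} proved that $\M_n/s(n)$ converges in distribution. By the earlier results, the limit has full support and no atoms.

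These results concern intervals whose length is a fixed multiple of $s(n)$. They do not decide whether the limit has a density, nor do they give the order of $\P_p(\M_n=k)$. (For fixed supercritical $p$, where the fluctuations are Gaussian, there is a local limit theorem of Penrose and Peres \cite{PP11}.) We settle both questions. The statements need two definitions.

Fix $\epsilon\in(0,\frac12)$. As in \cite{K87,N08,BC12}, the characteristic length $L(p)$ is the least $n\ge1$ for which the probability of an open left-right crossing of $[0,n]^2$ is at most $\epsilon$ (if $p<\frac12$), or exceeds $1-\epsilon$ (if $p>\frac12$); and $L(\frac12)=\infty$. Next, for $1\le k\le|\La_n|$, let
\[
 r(n,k)=\begin{cases}\min\{r\in\N: s(r)\ge k\}&\text{if }k\le s(n),\\
 \max\{r\in\N: n^2\pi(r)\ge k\}&\text{if }k>s(n),\end{cases}
 \qquad I(n,k)=\Big(\frac{n}{r(n,k)}\Big)^2,
\]
where $\N=\{1,2,\dots\}$ and $\max\emptyset=1$. Note that $I(n,k)\ge1$.

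\begin{theorem}\label{thm:main}
There exist $c,C>0$ such that, for all $n\ge2$, all $p$ with $L(p)\ge n$ and all integers $1\le k\le|\La_n|$,
\[
 \frac{1}{s(n)}\,e^{-C I(n,k)}\ \le\ \P_p(\M_n=k)\ \le\ \frac{C}{s(n)}\,e^{-c I(n,k)}.
\]
\end{theorem}

By Theorem \ref{thm:pi} below, $I(n,k)$ is bounded when $k/s(n)$ stays in a compact subset of $(0,\infty)$. So for $0<a<b$ and large $n$,
\begin{equation}\label{eq:bulk}
 \frac{c(a,b)}{n^2\pi(n)}\le \P_p(\M_n=k)\le\frac{C}{n^2\pi(n)}\qquad\text{for every integer }k\in[as(n),bs(n)].
\end{equation}
The main theorem of \cite{BC12} follows by summing the lower bound over $k$.

The second result says that $\P_p(\M_n=k)$ varies smoothly on the scale $s(n)$. We write $\ee(x)=\exp(2\pi\mathrm ix)$.

\begin{theorem}\label{thm:llt}
\begin{enumerate}[(i)]
\item There exist $c,C>0$ such that, for $2\le n\le L(p)$ and $|\theta|\le\frac12$,
\[
 |\E_p\,\ee(\theta\M_n)|\le C\exp\big(-c\,(|\theta|s(n))^{1/20}\big).
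\]
\item Let $L(p_n)\ge n$ for all $n$. The laws of $\M_n/s(n)$ under $\P_{p_n}$ are tight. If they converge along a subsequence, then the limit has a density $f\in C^\infty(\R)$ with bounded derivatives of all orders, $f>0$ on $(0,\infty)$, and along that subsequence
\begin{equation}\label{eq:llt}
 \sup_{k\in\Z}\big|s(n)\,\P_{p_n}(\M_n=k)-f(k/s(n))\big|\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

All our theorems hold also for critical site percolation on the triangular lattice, with $\La_n$ the set of sites in $[-n,n]^2$ (see Section \ref{sec:tri}). That model has the following property, with $\beta=5/48$, by \cite[Theorem 3.1]{CCK} and \cite[Proposition 4.9]{GPS13}:
\begin{quote}
(S)\quad At $p=\frac12$, $\M_n/s(n)$ converges in distribution, and $\pi(\lfloor xn\rfloor)/\pi(n)\to x^{-\beta}$ for all $x>0$.
\end{quote}

\begin{theorem}\label{thm:density}
Let $p=\frac12$ and assume {\rm(S)}. Then \eqref{eq:llt} holds along the full sequence, and there exist $a_-,a_+\in(0,\infty)$ such that
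\[
 \log f(x)\sim-a_-x^{-2/(2-\beta)}\quad(x\downarrow0),\qquad
 \log f(x)\sim-a_+x^{2/\beta}\quad(x\to\infty).
\]
In particular this holds on the triangular lattice, where the exponents are $-96/91$ and $96/5$.
\end{theorem}

We do not prove (S) for the square lattice. Conformal invariance of that model has recently been announced \cite{OAI}, but we make no use of it, and (S) is needed only in Theorem \ref{thm:density}.

Finally, let $\mathcal C(O)$ be the open cluster of the origin in the whole lattice. The tail $\P_{1/2}(|\mathcal C(O)|\ge k)$ is governed by Kesten's scaling relation \cite{K87b}. Our estimates give the pointwise form of that relation.

\begin{theorem}\label{thm:origin}
Let $r_k=\min\{r\in\N:s(r)\ge k\}$. There exist $c,C>0$ such that, for all $k\in\N$,
\[
 c\,r_k^{-2}\le\P_{1/2}(|\mathcal C(O)|=k)\le C\,r_k^{-2}.
\]
\end{theorem}

On the triangular lattice $\pi(n)=n^{-5/48+o(1)}$ \cite{LSW02}, so there this probability is $k^{-96/91+o(1)}$.

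Section \ref{sec:ingr} collects the tools. Theorems \ref{thm:main} and \ref{thm:llt} are proved in Section \ref{sec:proof}, which starts with an outline, and Theorems \ref{thm:density} and \ref{thm:origin} in Section \ref{sec:further}.

\section{Ingredients for the proofs}\label{sec:ingr}

We drop the subscript from $\P_p$ and $\E_p$. We always have $L(p)\ge2$, which forces $\epsilon/2\le p\le1-\epsilon$. The letters $c,C$ denote positive constants which depend only on $\epsilon$ and may change from one occurrence to the next. Distances and diameters refer to the maximum norm $\|\cdot\|$.

We use the FKG and BK inequalities, and the RSW estimates in the following form (see \cite{N08}). Fix $K$ and let $m\le L(p)$. In a rectangle with sides between $m$ and $Km$, open crossings and closed dual crossings, in either direction, have probability at least $c(K)>0$. The same then holds for circuits in annuli. The next facts are also standard; see \cite{BK85,K87} and \cite[Theorem 2]{BC12}.

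\begin{theorem}\label{thm:pi}
There exists $\alpha>0$ such that $c(n/m)^\alpha\le\pi(m)/\pi(n)\le C(n/m)^{1/2}$ for $1\le m\le n$. Moreover, $c\,\pi(m)\le\pi_p(m)\le C\pi(m)$ for $m\le L(p)$.
\end{theorem}

By RSW and FKG, the last statement extends to $m\le10L(p)$. We will often use the consequence
\begin{equation}\label{eq:s}
 c\,(n/m)^{3/2}\le s(n)/s(m)\le(n/m)^2\qquad(1\le m\le n).
\end{equation}

For a finite non-empty set $U$ of vertices, let
\[
 W_r(U)=|\{v\in U:v\lra\partial\La_r(v)\}|,
\]
and let $\nu_r(U)$ be the number of cells $rz+[0,r)^2$, $z\in\Z^2$, which meet $U$. The next two lemmas are essentially known. The moment bound behind the first goes back to \cite{K86} and \cite[Lemma 6.1]{BCKS99}. Part (i) of the second is a near-critical form of the upper bound of \cite{Ki14}, and its other parts are in the spirit of \cite{BCKS01}. We give proofs of the versions that we need.

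\begin{lemma}\label{lem:W}
Let $1\le r\le L(p)$.
\begin{enumerate}[(i)]
\item $\P(W_r(U)\ge x)\le\exp(\nu_r(U)-cx/s(r))$ for all $x\ge0$.
\item If $|U|\ge\delta r^2\nu_r(U)$, then $\P(W_r(U)\ge c|U|\pi(r))\ge c\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $U$ consist of the vertices of one cell, and write $W=W_r(U)$. For $v,v'\in U$ put $\psi(v,v')=(r/\|v-v'\|)^{1/2}$, with $\psi(v,v)=0$. The row sums and the Hilbert--Schmidt norm of the symmetric matrix $\psi$ are at most $Cr^2$.

Take distinct $v_1,\dots,v_j\in U$, $j\ge2$, and let $d_i$ be the distance from $v_i$ to the nearest of the others. The boxes $\La_{\lfloor(d_i-1)/2\rfloor}(v_i)$ are disjoint. By Theorem \ref{thm:pi}, the probability that all the $v_i$ are counted by $W$ is therefore at most
\[
 (C\pi(r))^j\prod_i(r/d_i)^{1/2}\le(C\pi(r))^j\sum_\sigma\prod_i\psi(v_i,v_{\sigma(i)}),
\]
where $\sigma$ runs over the maps from $\{1,\dots,j\}$ to itself without fixed points. The graph of $\sigma$ consists of cycles with trees attached. When we sum over the $v_i$, starting from the leaves, each vertex outside the cycles contributes at most $Cr^2$, and a cycle of length $l\ge2$ contributes at most $\operatorname{tr}\psi^l\le(Cr^2)^l$. Hence $\E\binom Wj\le\frac{j^j}{j!}(Cs(r))^j\le(Cs(r))^j$, which also holds for $j=1$. It follows that $\E(1+c/s(r))^W\le2$. Since $s(r)\ge c$, we get $\E e^{cW/s(r)}\le2$.

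For general $U$, sort the cells into $16$ classes according to $z$ modulo $4$. Cells of one class give independent contributions, so H\"older's inequality yields $\E e^{cW_r(U)/s(r)}\le e^{\nu_r(U)}$. This proves (i). It also gives $\E W_r(U)^2\le C(\nu_r(U)s(r))^2$. As $\E W_r(U)=|U|\pi_p(r)$, part (ii) follows from the Paley--Zygmund inequality.
\end{proof}

\begin{lemma}\label{lem:tails}
Let $1\le r\le\min(n,L(p))$. Then
\begin{enumerate}[(i)]
\item $\P(\M_n\ge x)\le\exp(C(n/r)^2-cx/s(r))$ for all $x\ge0$;
\item $\P(\M_n\le c\,s(r))\le\exp(-c(n/r)^2)$;
\item $\P(\M_n\le Cs(r))\ge\exp(-C(n/r)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $x\ge\max(2,s(r))$. Consider a cluster of size at least $x$, and let $d$ be its diameter. Each of its vertices is connected to distance $\lceil d/2\rceil$. If $d\ge2r$, then $W_r(\La_n)\ge x$. Otherwise let $\rho\le r$ be the power of $2$ with $\rho\le\lceil d/2\rceil<2\rho$. The cluster lies in one of $C(n/\rho)^2$ fixed squares $U$ of side $8\rho$, and $W_\rho(U)\ge x$. By Lemma \ref{lem:W} and \eqref{eq:s},
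\[
 \P(\M_n\ge x)\le e^{C(n/r)^2-cx/s(r)}+C\sum_\rho(n/\rho)^2e^{-c(r/\rho)^{3/2}x/s(r)}.
\]
The last sum is at most $C(n/r)^2e^{-cx/s(r)}$.

(ii) If $\La_r\setminus\La_{\lfloor r/2\rfloor}$ contains an open circuit around $O$, then all vertices of $\La_{\lfloor r/2\rfloor}$ connected to $\partial\La_r$ lie in one cluster of $\La_r$. So $\E\M_r\ge cs(r)$ by FKG. By (i), $\E\M_r^2\le Cs(r)^2$, and hence $\P(\M_r>cs(r))\ge c$. Now use that $\La_n$ contains at least $c(n/r)^2$ disjoint translates of $\La_r$.

(iii) For $z\in r\Z^2\cap\La_n$, consider the event that $\La_r(z)$ is not connected to $\partial\La_{2r}(z)$ and all clusters of $\La_{2r}(z)$ have size at most $Cs(r)$. It is decreasing, and by RSW, (i) and FKG its probability is at least $c$. If all these events occur, then $\M_n\le Cs(r)$. Apply FKG once more.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:llt}}\label{sec:proof}

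\subsection{Further definitions, and outline of the proof}

For a deterministic circuit $\ga$, let $X_\ga$ be the number of vertices strictly inside $\ga$ which are joined to $\ga$ by an open path. This is an increasing function of the edges strictly inside $\ga$. A circuit in an annulus is always understood to surround the hole.

A \emph{$t$-block} is a box $B=\La_{5t}(z)$ with $z\in11t\Z^2$. Different $t$-blocks are disjoint. We write $\ga_B$ for the outermost open circuit in $\La_{5t}(z)\setminus\La_{4t}(z)$, if there is one. Given $n$, let $\mathcal F_t$ be the $\sigma$-field generated by the $\ga_B$ for the $t$-blocks $B\subset\La_n$, and by the states of all edges not strictly inside one of these circuits. The event $\{\ga_B=\ga\}$ does not depend on the edges strictly inside $\ga$. So, given $\mathcal F_t$, the configurations inside the circuits are independent percolation configurations.

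The proof has two halves. The first is the Fourier estimate. A frequency $\theta$ is damped by each circuit of scale $t$, where $s(t)\approx1/|\theta|$, and every long cluster contains many such circuits. This controls the joint characteristic function of the sizes of the long clusters, and from there we pass to their maximum. Conditioning on small circuits, and finding them along lowest crossings, is the method of \cite{J03,BC13}. Matching the scale to the frequency was used for the critical Ising magnetization in \cite{CGN}. The Fourier estimate and Lemma \ref{lem:tails} give the upper bound in Theorem \ref{thm:main}.

Smoothness does not rule out zeros of the density, so the lower bound needs a second argument. We show that, for one large circuit $\ga$, the law of $X_\ga$ dominates a multiple of the uniform law on a long interval. We attach to $\ga$ a net of open paths carrying too many vertices, and cut it off at a variable radius. Moving the cut changes the size in small steps, so at some radius the inside of $\ga$ can supply exactly what is missing. The idea of steering the size, and the role of the sublinearity of $1/\pi(n)$, come from \cite{BC12}, although the construction here is different. The net is as in \cite{Ki14}.

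\subsection{The contribution from inside one circuit}

\begin{lemma}\label{lem:one}
For each $0<|\theta|\le\frac12$ there is a $t=t(\theta)\in\N$ with $|\theta|s(t)\le1$ and the following property. If $t\le L(p)$, then $|\E\,\ee(\theta X_\ga)|\le e^{-c}$ for every circuit $\ga$ in $\La_{5t}\setminus\La_{4t}$.
\end{lemma}

\begin{proof}
For the moment let $t\le L(p)$ be arbitrary, and write $X=X_\ga$. Let $\mathcal G$ be generated by the edges not in $\La_{2t}$, and let $X'$ be the value of $X$ after resampling the edges of $\La_{2t}$. Let $Y$ be the number of vertices of $\La_t$ counted by $X$. Both $Y$ and $X-Y$ are increasing, so by FKG their conditional covariance is non-negative. Thus
\[
 \operatorname{Var}(X\mid\mathcal G)\ge\operatorname{Var}(Y\mid\mathcal G)
 \ge\P(Y=0\mid\mathcal G)\,\E[Y\mid\mathcal G]^2\ge c\,\E[Y\mid\mathcal G]^2,
\]
because $Y=0$ unless $\La_t\lra\partial\La_{2t}$. Since $\E Y\ge|\La_t|\pi_p(6t)\ge cs(t)$, we obtain $\E(X-X')^2\ge cs(t)^2$.

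A vertex which is counted by only one of $X$ and $X'$ is, in the corresponding configuration, connected both to $\La_{2t}$ and to $\ga$. It is therefore counted by $W_t(\La_{5t})$ in that configuration. So $\E(X-X')^4\le Cs(t)^4$ by Lemma \ref{lem:W}. Using $\cos x\le1-x^2/2+x^4/24$, we get
\[
 |\E\,\ee(\theta X)|^2\le\E\big|\E[\ee(\theta X)\mid\mathcal G]\big|^2
 =\operatorname{Re}\E\,\ee(\theta(X-X'))\le1-c\,\theta^2s(t)^2,
\]
provided $|\theta|s(t)\le c_0$, where $c_0\in(0,1)$ is a small constant.

If some $t$ satisfies $|\theta|s(t)\le c_0$, let $t(\theta)$ be the largest. As $s(t+1)\le4s(t)$, we have $|\theta|s(t(\theta))\ge c_0/4$, and the claim follows. Otherwise $|\theta|>c_0$, and we take $t(\theta)=1$. Then $X$ takes each of the values $0$ and $1$ with probability at least $c$: close all edges inside $\ga$, or all except one edge from $\ga$ to an interior vertex. This again gives the claim.
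\end{proof}

\subsection{Circuits in long clusters}

In this subsection $4\le\ell\le n\le L(p)$. Call a cluster of $\La_n$ \emph{long} if its diameter is at least $\ell$. Let $N$ be the number of long clusters. We order them by their lexicographically smallest vertices, and write $S=(S_1,\dots,S_N)$ for their sizes.

\begin{lemma}\label{lem:many}
\begin{enumerate}[(i)]
\item $\P(N\ge x)\le C(n/\ell)^2\exp(-cx(\ell/n)^2)$ for all $x\ge0$.
\item Let $10^4t\le\ell$. With probability at least $1-C(n/\ell)^2e^{-c\ell/t}$, every long cluster contains $\ga_B$ for at least $c\ell/t$ of the $t$-blocks $B\subset\La_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lfloor\ell/4\rfloor$. A long cluster contains a path of diameter exactly $2h$. So, up to interchanging the coordinates, it contains a left-right crossing of a rectangle
\[
 [ah,(a+1)h]\times\big([bh,(b+3)h]\cap[-n,n]\big)\subset[-n,n]^2,\qquad a,b\in\Z .
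\]
Here a crossing meets the left and right sides only in its endpoints. There are at most $C(n/\ell)^2$ such rectangles. Fix one. By reflection we may assume that its top side is at height at most $n/2$.

Let $\Gamma_1$ be its lowest open crossing, and $\Gamma_{i+1}$ the lowest open crossing above $\Gamma_i$ and vertex-disjoint from it. Every open crossing meets some $\Gamma_i$. By RSW and BK, $\P(\Gamma_i\text{ exists})\le(1-c)^i$. A union bound over the rectangles gives (i).

For (ii), condition on $\Gamma_i=g$. The path $g$ cuts the strip $[ah,(a+1)h]\times\R$ in two, and the edges strictly above $g$ still have their original law. There are at least $c\ell/t$ values $z_1\in88t\Z$ with $[z_1-40t,z_1+40t]\subset(ah,(a+1)h)$. For each of them, let $B=\La_{5t}(z)$, $z=(z_1,z_2)$, be the lowest $t$-block which is strictly higher than all vertices of $g$ in the column $[z_1-5t,z_1+5t]\times\R$. Then $B$ lies above $g$, and $g$ visits $\La_{16t}(z)$. The part of $\La_{40t}(z)$ above $g$ is contained in $\La_n$.

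Let $\omega^+$ be the configuration obtained by opening all edges that are not strictly above $g$. Consider the event that $\omega^+$ has open circuits in $\La_{5t}(z)\setminus\La_{4t}(z)$ and in $\La_{40t}(z)\setminus\La_{20t}(z)$, and an open path from $\La_{4t}(z)$ to $\partial\La_{40t}(z)$. These events are conditionally independent for different $z_1$, and each has conditional probability at least $c$. On such an event $g$ meets the larger circuit, so an $\omega^+$-open path in $\La_{40t}(z)$ leads from $\ga_B$ to $g$. Until it first reaches $g$, this path stays above $g$ and is therefore open in the original configuration.

By the Chernoff bound, with conditional probability at least $1-e^{-c\ell/t}$, the cluster of $g$ in $\La_n$ contains at least $c\ell/t$ circuits $\ga_B$. Summing over $g$, $i$ and the rectangles gives (ii).
\end{proof}

\begin{lemma}\label{lem:joint}
For $j\ge1$ and $\xi\in[-\frac12,\frac12]^j$,
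\[
 \big|\E[\ee(\xi\cdot S);N=j]\big|\le C(n/\ell)^2\exp\big(-c(\|\xi\|s(\ell))^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda=\|\xi\|s(\ell)$ is large. Choose $i$ with $|\xi_i|=\|\xi\|$, and let $t=t(\xi_i)$. Then $s(\ell)/s(t)\ge\lambda$, so $\ell/t\ge\lambda^{1/2}\ge10^4$ by \eqref{eq:s}.

Delete everything strictly inside the circuits $\ga_B$. Connections between the remaining vertices are not affected, since a path can be rerouted along the circuits. No long cluster disappears, and each keeps its diameter and its lexicographically smallest vertex. Hence $N$ is $\mathcal F_t$-measurable, and
\[
 S_l=b_l+\sum_{B\in\mathcal B_l}X_{\ga_B}\qquad(1\le l\le N),
\]
where the integers $b_l$ and the disjoint sets of blocks $\mathcal B_l$ are $\mathcal F_t$-measurable. By conditional independence and Lemma \ref{lem:one}, on $\{N=j\}$ we have $|\E[\ee(\xi\cdot S)\mid\mathcal F_t]|\le e^{-c|\mathcal B_i|}$. Now apply Lemma \ref{lem:many}(ii).
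\end{proof}

The same reasoning gives the uniform component mentioned in the outline.

\begin{lemma}\label{lem:flat}
For every $A_1\ge1$ there exist $A_2>0$ and $\kappa\in(0,1)$ with the following property. Let $4\le R\le L(p)$, and let $\ga$ be a circuit in $\La_{5R}\setminus\La_{4R}$ with $\E X_\ga\le A_1s(R)$. Then there is an integer $x_\ga\in[0,A_2s(R)]$ such that
\[
 \P(X_\ga=x)\ge\kappa/s(R)\qquad\text{for all integers $x$ with }|x-x_\ga|\le\kappa s(R).
\]
\end{lemma}

\begin{proof}
Take $n=\ell=R$, and let $G$ be the event that some long cluster of $\La_R$ is connected to $\ga$. It occurs if $[-5R,5R]\times[-R,R]$ is crossed lengthwise, so $\P(G)\ge c$. For $10^4t\le R$ the event $G$ is $\mathcal F_t$-measurable. Moreover, $X_\ga$ is an $\mathcal F_t$-measurable integer plus the sum of the $X_{\ga_B}$ over those $\ga_B$ which are connected to $\ga$. On $G$ these include all the circuits $\ga_B$ of a long cluster. As in the previous proof, we find
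\[
 |\E[\ee(\theta X_\ga);G]|\le C\exp(-c(|\theta|s(R))^{1/2})\qquad(|\theta|\le\tfrac12).
\]
By Fourier inversion, $g(x)=\P(X_\ga=x;G)$ satisfies $|g(x+1)-g(x)|\le C/s(R)^2$ for all $x\in\Z$. For large $A_2$, Markov's inequality gives $\P(X_\ga\le A_2s(R);G)\ge c$. So $g(x_\ga)\ge c/(A_2s(R))$ for some $x_\ga\in[0,A_2s(R)]$, and the bound on the increments finishes the proof.
\end{proof}

\subsection{The characteristic function of the maximum}

\begin{proof}[Proof of Theorem \ref{thm:llt}(i)]
Put $u=(|\theta|s(n))^{1/13}$. We may assume that $u$ is large. Let $\ell=\lceil n/u\rceil$. Since $u^{13}\le n^2$, we have $\ell\ge4$ and $u/2\le n/\ell\le u$. Also $s(\ell)\ge s(n)/u^2$. We first discard four events.
\begin{itemize}
\item By Lemma \ref{lem:many}(i), $\P(N>u^3)\le Cu^2e^{-cu}$.
\item By Lemma \ref{lem:tails}(i), $\P(\M_n>us(n))\le Ce^{-cu}$.
\item A cluster which is not long lies in one of $Cu^2$ translates of $\La_{2\ell}$. By Lemma \ref{lem:tails}(i), the probability that some such cluster has size above $us(\ell)$ is at most $Cu^2e^{-cu}$.
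\item By \eqref{eq:s} and Lemma \ref{lem:tails}(ii) with $r=\lceil Cu^{2/3}\ell\rceil\le n$, we have $\P(\M_n\le us(\ell))\le\exp(-cu^{2/3})$.
\end{itemize}
Outside these events, $1\le N\le u^3$ and $\M_n=\max_iS_i\le us(n)$. Let $\Delta=(S_2-S_1,\dots,S_N-S_1)$. Since $\max_iS_i-S_1$ is a function of $\Delta$,
\begin{equation}\label{eq:split}
 |\E\,\ee(\theta\M_n)|\le Ce^{-cu^{2/3}}+\sum_{1\le j\le u^3}\ \sum_{\substack{d\in\Z^{j-1}\\ \|d\|\le us(n)}}
 \big|\E[\ee(\theta S_1);N=j,\Delta=d]\big| .
\end{equation}

For $\eta=(\eta_2,\dots,\eta_j)\in[-\frac12,\frac12]^{j-1}$, let $\xi\in[-\frac12,\frac12]^j$ be equal to $(\theta-\sum_i\eta_i,\eta_2,\dots,\eta_j)$ modulo $1$. Then $\ee(\xi\cdot S)=\ee(\theta S_1+\eta\cdot\Delta)$, so
\[
 \E[\ee(\theta S_1);N=j,\Delta=d]=\int\ee(-\eta\cdot d)\,\E[\ee(\xi\cdot S);N=j]\,\mathrm d\eta .
\]
(For $j=1$ there is no integration.) The coordinates of $\xi$ add up to $\theta$ modulo $1$, so $\|\xi\|\ge|\theta|/j$. Hence $\|\xi\|s(\ell)\ge u^{13}/(u^3u^2)=u^8$, and therefore
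\[
 (\|\xi\|s(\ell))^{1/2}\ge\frac{u^4}2+\frac1{2j}\sum_{i=2}^j(|\eta_i|s(\ell))^{1/2}.
\]
By Lemma \ref{lem:joint}, the modulus of the integral is at most $Cu^2e^{-cu^4}(Cj^2/s(\ell))^{j-1}$. There are at most $(3us(n))^{j-1}$ values of $d$. So the double sum in \eqref{eq:split} is at most
\[
 Cu^5e^{-cu^4}(Cu^9)^{u^3}\le Ce^{-cu^4}.
\]
Since $u^{2/3}\ge(|\theta|s(n))^{1/20}$, the proof is complete.
\end{proof}

\subsection{Steering a cluster to an exact size}

Let $\mathcal E(m,k)$ be the event that some open cluster of the whole lattice is contained in $\La_m$ and has size exactly $k$.

\begin{proposition}\label{prop:steer}
There is a constant $A$, and for each integer $K\ge20$ there are $c_K,C_K>0$, such that the following holds. Let $R,w\in\N$ satisfy $KR\le L(p)$ and $q:=R/w\ge C_K$. Put $U=\La_{(K-1)R}\setminus\La_{6R}$. Then, for every integer $k\ge As(R)$,
\[
 s(R)\,\P(\mathcal E(KR,k))\ge e^{-C_Kq^2}\,\P(W_{3w}(U)\ge k)-e^{-c_Kq^3}.
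\]
\end{proposition}

\begin{proof}
\emph{Step 1: the centre.} Let $\ga$ be the outermost open circuit in $\La_{5R}\setminus\La_{4R}$. Let $E_1$ be the event that $\ga$ exists and $\La_{4R}\lra\partial\La_{6R}$. It is increasing, and $\P(E_1)\ge c_1$ for a constant $c_1>0$.

Let $V$ be the number of vertices of $\La_{5R}$ connected to $\partial\La_{5R}$. Let $\mu=\E[X_\ga\mid\ga]$ if $\ga$ exists, and $\mu=0$ otherwise. By Theorem \ref{thm:pi},
\[
 \E V\le CR\sum_{d=0}^{5R}\pi_p(d)\le Cs(R),\qquad \E\mu\le\E W_R(\La_{5R})\le Cs(R).
\]
So we can fix $A_1\ge1$ such that $E_2=\{\max(V,\mu)\le A_1s(R)\}$ has probability at least $1-c_1/2$. This event depends only on the edges of $\La_{5R}$. Take $A_2$ and $\kappa$ from Lemma \ref{lem:flat}, fix a choice of $x_\ga$ for each circuit to which that lemma applies, and put $A=A_1+A_2+2$.

\emph{Step 2: the net.} Let $i_0=\lceil5R/w\rceil+2$ and $i_1=\lfloor KR/w\rfloor-1$. From now on $i_0\le i\le i_1$; there are at most $Kq$ such indices. Put
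\[
 H_i=\{x\in\R^2:(i-1)w\le\|x\|\le iw\},\qquad H=\bigcup_iH_i .
\]
These sets are unions of squares of the grid $w\Z^2$. Let $E_3$ be the event that
\begin{itemize}
\item each of these squares has open crossings in both directions;
\item each rectangle formed by two of them with a common side has an open lengthwise crossing;
\item $W_{3w}(U)\ge k$.
\end{itemize}
This event is increasing and independent of the edges of $\La_{5R}$. By FKG and RSW,
\begin{equation}\label{eq:E123}
 \P(E_1\cap E_2\cap E_3)\ge c_1\P(E_3)-\P(E_2^c)\P(E_3)\ge e^{-C_Kq^2}\P(W_{3w}(U)\ge k).
\end{equation}

Suppose that $E_1\cap E_3$ occurs. The crossings in $H_{i_0}\cup\dots\cup H_i$ are connected to each other within that set, and those in $H_i$ contain a circuit $\sigma_i$ around $O$. Since $\sigma_{i_0}\subset\La_{6R}\setminus\La_{5R}$, each $\sigma_i$ is connected to $\ga$ inside $\La_{iw}$. If a grid square meets $U$, then the eight squares around it lie in $H$, and their crossings enclose it. So every vertex counted by $W_{3w}(U)$ is connected to $\ga$ inside $\La_{i_1w}$.

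\emph{Step 3: narrow annuli contribute little.} Let $T_i=\La_{(i+1)w}\setminus\La_{(i-3)w}$ and $\rho=\lceil\tau R/q^2\rceil$, where $\tau=\tau(K)$ is large. We may assume that $q\ge\tau$, so that $\rho\le w$. We claim that
\begin{equation}\label{eq:thin}
 \P\big(W_\rho(T_i)>\kappa s(R)\big)\le e^{-c_Kq^3}.
\end{equation}
If $q^2>\tau R$, then $|T_i|\le CKR^2/q\le CK\tau^{-1/2}R^{3/2}\le\kappa s(R)$ by \eqref{eq:s}, and the probability is $0$. Otherwise $q^2/(2\tau)\le R/\rho\le q^2/\tau$. In that case
\[
 \nu_\rho(T_i)\le CK(R/\rho)^2/q\le CK\tau^{-1/2}(R/\rho)^{3/2},\qquad
 \kappa s(R)/s(\rho)\ge c\kappa(R/\rho)^{3/2}.
\]
For large $\tau$, Lemma \ref{lem:W}(i) bounds the probability by $\exp(-c\kappa(R/\rho)^{3/2})$. This proves \eqref{eq:thin}.

\emph{Step 4: moving the cut.} Take independent configurations $\omega,\omega'$ with law $\P$. Let $\omega^i$ agree with $\omega$ on the edges of $\La_{iw}$ and with $\omega'$ on all other edges. Each $\omega^i$ has law $\P$. Call the pair $(\omega,\omega')$ \emph{good} if
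\begin{enumerate}[(a)]
\item $\omega\in E_1\cap E_2\cap E_3$;
\item for every $i$, there is no $\omega'$-open path from $\La_{iw}$ to $\partial\La_{(i+1)w}$;
\item for every $i$, $W_\rho(T_i)\le\kappa s(R)$ in $\omega^i$.
\end{enumerate}
By RSW and FKG, (b) has probability at least $e^{-C_Kq^2}$. With \eqref{eq:E123} and \eqref{eq:thin}, and a new $C_K$,
\begin{equation}\label{eq:good}
 \P((\omega,\omega')\text{ is good})\ge e^{-C_Kq^2}\P(W_{3w}(U)\ge k)-Kq\,e^{-c_Kq^3}.
\end{equation}

Consider a good pair. The circuit $\ga$ is the same in all the $\omega^i$. Let $\mathcal C_i$ be its cluster in $\omega^i$, and let $Z_i$ be the number of vertices of $\mathcal C_i$ on or outside $\ga$. By (b), $\mathcal C_i\subset\La_{(i+1)w}\subset\La_{KR}$. Every vertex of $\mathcal C_i$ is connected to distance $\rho$, so $|\mathcal C_i\cap T_i|\le\kappa s(R)$ by (c). We have the following three facts.
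\begin{itemize}
\item A vertex of $\mathcal C_{i_0}$ is counted by $V$ or lies in $T_{i_0}$. So $Z_{i_0}+x_\ga\le(A_1+\kappa+A_2)s(R)<k$.
\item By Step 2, $Z_{i_1}\ge k$.
\item For $i<i_1$, both $\mathcal C_i$ and $\mathcal C_{i+1}$ contain $\sigma_i$, and the two configurations agree on and inside $\sigma_i$. So the two clusters agree in $\La_{(i-1)w}$. Hence $\mathcal C_{i+1}\setminus\mathcal C_i\subset T_{i+1}$, and $Z_{i+1}-Z_i\le\kappa s(R)$.
\end{itemize}
Consequently, the first $i$ with $Z_i+x_\ga\ge k$ satisfies $|k-Z_i-x_\ga|\le\kappa s(R)$.

\emph{Step 5: the exact value.} Let $E_4$ be the event that $\ga$ exists, that $\mu\le A_1s(R)$, that the cluster of $\ga$ lies in $\La_{KR}$, and that the number $Z$ of its vertices on or outside $\ga$ satisfies $|k-Z-x_\ga|\le\kappa s(R)$. For a good pair, some $\omega^i$ belongs to $E_4$. So $Kq\,\P(E_4)$ is at least the probability in \eqref{eq:good}.

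Both $E_4$ and $Z$ are determined by $\ga$ and the edges on or outside it. Condition on this information. On $E_4$, Lemma \ref{lem:flat} shows that $X_\ga=k-Z$ with conditional probability at least $\kappa/s(R)$. Thus $s(R)\P(\mathcal E(KR,k))\ge\kappa\P(E_4)$, and the proposition follows after enlarging $C_K$.
\end{proof}

\begin{corollary}\label{cor:steer}
There is a constant $r_0$ such that, if $r_0\le r\le m\le L(p)$ and $k$ is an integer with $s(m)/4\le k\le m^2\pi(r)$, then
\[
 \P(\mathcal E(m,k))\ge e^{-C(m/r)^2}/s(m).
\]
\end{corollary}

\begin{proof}
Take $K=20$, $R=\lfloor\delta m\rfloor$ and $w=\lfloor\delta'r\rfloor$, with constants $\delta,\delta'$ chosen as follows; $r_0$ is then taken so large that $R,w\ge1$. First choose $\delta\le1/20$ so small that $As(R)\le s(m)/4$. By Theorem \ref{thm:pi}, $|U|\pi(3w)\ge c\delta^2(\delta')^{-\alpha}k$. So for small $\delta'$, Lemma \ref{lem:W}(ii) gives $\P(W_{3w}(U)\ge k)\ge c$. Also, $q$ is within a factor $2$ of $\delta m/(\delta'r)\ge\delta/\delta'$. For small $\delta'$, therefore, Proposition \ref{prop:steer} applies, and the second term on its right-hand side is at most half of the first.
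\end{proof}

\subsection{Completion of the proof of Theorems \ref{thm:main} and \ref{thm:llt}}

Write $r=r(n,k)$ and $I=I(n,k)$.

\medskip\noindent\emph{The upper bound.} By Theorem \ref{thm:llt}(i) and Fourier inversion, consecutive values of $k\mapsto\P(\M_n=k)$ differ by at most $h=C/s(n)^2$. For $y\ge0$ we have $\sum_{j\ge0}(y-jh)_+\ge y^2/(2h)$. Applying this on both sides of $k$ gives
\begin{equation}\label{eq:sqrt}
 \P(\M_n=k)\le\frac C{s(n)}\min\{\P(\M_n\le k),\P(\M_n\ge k)\}^{1/2}.
\end{equation}
It remains to bound the minimum by $Ce^{-cI}$. Let $J$ be a large integer constant. We may assume that $Jr\le n$, since otherwise $I\le J^2$.

If $k\le s(n)$, then $k\le s(r)\le CJ^{-3/2}s(Jr)$. So Lemma \ref{lem:tails}(ii), at scale $Jr$, gives $\P(\M_n\le k)\le e^{-cI/J^2}$. If $k>s(n)$, then $k>n^2\pi(2r)$, and hence $k/s(Jr)\ge cJ^\alpha\,I/J^2$. So Lemma \ref{lem:tails}(i), at scale $Jr$, gives $\P(\M_n\ge k)\le e^{-I/J^2}$.

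\medskip\noindent\emph{The lower bound.} Let $N_{n,k}$ be the number of clusters of $\La_n$ of size $k$. Given that a specified set of $k$ vertices is a cluster, the edges between the other vertices have their original law. By monotonicity, all other clusters are then smaller than $k$ with probability at least $\P(\M_n<k)$. The resulting events are disjoint for different sets. Hence, as at the end of \cite{BC12}, for $m\le n$,
\begin{equation}\label{eq:makemax}
 \P(\M_n=k)\ge\E[N_{n,k}]\,\P(\M_n<k)\ge\P(\mathcal E(m,k))\,\P(\M_n<k).
\end{equation}
Further, Lemma \ref{lem:tails}(iii) at scale $\lfloor\delta m\rfloor$, with $\delta$ small, shows after enlarging $r_0$ that
\begin{equation}\label{eq:below}
 \P(\M_n<k)\ge e^{-C(n/m)^2}\qquad\text{if }r_0\le m\le n\text{ and }k\ge s(m)/4.
\end{equation}

Suppose that $r\ge r_0\ge2$. Put $m=r$ if $k\le s(n)$, and $m=n$ otherwise. In both cases $s(m)/4\le k\le m^2\pi(r)$ and $(m/r)^2+(n/m)^2=I+1$. The lower bound follows from \eqref{eq:makemax}, \eqref{eq:below} and Corollary \ref{cor:steer}.

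If $r<r_0$, then $I\ge cn^2$. Open the edges of a tree in $\La_n$ with $k$ vertices, and close all other edges of $\La_n$. This configuration has $\M_n=k$ and probability at least $e^{-Cn^2}$, which is enough. Theorem \ref{thm:main} is proved.

\medskip\noindent\emph{The local limit theorem.} Tightness follows from Lemma \ref{lem:tails}(i). Let $\phi_n(y)=\E\,\ee(y\M_n/s(n))$ for $|y|\le s(n)/2$, and $\phi_n(y)=0$ otherwise. Then
\[
 s(n)\P(\M_n=k)=\int_\R\phi_n(y)\,\ee(-yk/s(n))\,\mathrm dy,\qquad|\phi_n(y)|\le Ce^{-c|y|^{1/20}}.
\]
Along a convergent subsequence, $\phi_n$ tends to the Fourier transform $\phi$ of the limit law, pointwise and hence in $L^1$. Since $\phi$ obeys the same bound, the limit has a smooth density $f$ with bounded derivatives. The $L^1$ convergence gives \eqref{eq:llt}, and then \eqref{eq:bulk} shows that $f>0$ on $(0,\infty)$. This proves Theorem \ref{thm:llt}(ii). \qed

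\section{Proof of Theorems \ref{thm:density} and \ref{thm:origin}}\label{sec:further}

\subsection{The triangular lattice}\label{sec:tri}

Besides FKG, BK, RSW and Theorem \ref{thm:pi}, we used only the defining properties of outermost circuits and lowest crossings. All of these hold for critical site percolation on the triangular lattice. The proofs apply there, with the usual rounding of boxes to the lattice and the following changes.
\begin{itemize}
\item Sites take the place of edges in every conditioning and resampling, and closed paths take the place of closed dual paths. In the definition of $X_\ga$, the sites of $\ga$ count as open.
\item The scales $t$ and $w$ are taken to be at least a constant $t_0$, large enough for the annuli to contain circuits. In Lemma \ref{lem:one}, the fallback value $t=1$ becomes $t_0$, and $|\theta|s(t)\le1$ becomes $|\theta|s(t)\le C$. To get $X_\ga=1$ one opens a single interior neighbour of $\ga$. Lemma \ref{lem:tails}(ii) and (iii) are immediate at bounded scales.
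\item In \eqref{eq:makemax}, the closed neighbours of the specified cluster are removed together with it. In the case $r<r_0$, one opens a connected set of $k$ sites.
\end{itemize}
The next two subsections apply to both lattices.

\subsection{The tails of the limiting density}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The first assertion is part of Theorem \ref{thm:llt}. Put $D=2-\beta$. Let $F$ be the limiting distribution function and $\bar F=1-F$. By (S), $s(\lfloor xn\rfloor)/s(n)\to x^D$, locally uniformly in $x>0$ because $\pi$ is monotone. Together with \eqref{eq:s}, this shows that $I(n,\lfloor xs(n)\rfloor)$ tends to $I(x):=\max(x^{-2/D},x^{2/\beta})$. Hence Theorem \ref{thm:main} gives
\begin{equation}\label{eq:rough}
 e^{-CI(x)}\le f(x)\le Ce^{-cI(x)}\qquad(x>0).
\end{equation}
By integration, bounds of the same form hold for $F(x)$ if $x\le1$, and for $\bar F(x)$ if $x\ge1$.

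Next we sharpen \eqref{eq:sqrt}. Every polynomial $P$ of degree less than $j$ satisfies $|P(x)|\le C_jh^{-1}\int_x^{x+h}|P|$ for all $h>0$. Applying this to the Taylor polynomial of $f$ at $x$ gives $f(x)\le C_j(\bar F(x)/h+h^j)$. The same holds with $F$ in place of $\bar F$. Optimizing over $h$,
\begin{equation}\label{eq:interp}
 f(x)\le C_j\min\{F(x),\bar F(x)\}^{j/(j+1)}\qquad\text{for every }j\in\N.
\end{equation}

\emph{Small $x$.} For $\lambda\ge2$ and large $n$, the box $\La_n$ contains at least $(\lambda-2)^2$ disjoint translates of $\La_{\lfloor n/\lambda\rfloor}$. So $F(\lambda^{-D}y)\le F(y)^{(\lambda-2)^2}$ for all $y>0$. Letting $\lambda\to\infty$, we find that
\[
 \lim_{x\downarrow0}\big(-x^{2/D}\log F(x)\big)=\sup_{y>0}\big(-y^{2/D}\log F(y)\big)=:a_-.
\]
This number is positive and finite by \eqref{eq:rough}. For $x<1$, \eqref{eq:makemax} and Corollary \ref{cor:steer}, with $k=\lfloor xs(n)\rfloor$ and $m=r=r(n,k)$, give $f(x)\ge cF(x)$. With \eqref{eq:interp}, this shows that $\log f(x)\sim\log F(x)$ as $x\downarrow0$.

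\emph{Large $x$.} Let $a_+=\liminf_{y\to\infty}(-y^{-2/\beta}\log\bar F(y))$, which is positive and finite. By \eqref{eq:interp}, the lower limit of $-x^{-2/\beta}\log f(x)$ is at least $a_+$. We show that the upper limit is at most $a_+$.

A cluster of $\La_m$ with diameter less than $6\delta m$ lies in one of $C\delta^{-2}$ translates of $\La_{\lfloor12\delta m\rfloor}$. The probability that some such cluster has size at least $ys(m)$ is thus at most $C\delta^{-2}\bar F((12\delta)^{-D}y)+o(1)$ as $m\to\infty$. By \eqref{eq:rough}, we can fix $\delta>0$ so that the first term is at most $\bar F(y)/2$ for all $y\ge1$. Hence, for each $y\ge1$ and all large $m$,
\begin{equation}\label{eq:big}
 \P\big(\La_m\text{ has a cluster of size}\ge ys(m)\text{ and diameter}\ge6\delta m\big)\ge\bar F(y)/3 .
\end{equation}

Fix $\eta\in(0,\frac14)$, and then $K\ge20$ with $((K-1)^2-36)/K^2>1-\eta/2$. Fix $y\ge1$. For large $x$ define $\lambda$ by $x=(1-2\eta)\lambda^\beta y$. For large $n$ take
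\[
 k=\lfloor xs(n)\rfloor,\qquad R=\lfloor n/K\rfloor,\qquad m=\lfloor n/\lambda\rfloor,\qquad w=\lfloor\delta m\rfloor .
\]
Then $k\ge As(R)$ and $q=R/w\to\lambda/(K\delta)$, so Proposition \ref{prop:steer} applies. The set $U$ contains $\lceil(1-\eta)\lambda^2\rceil\le\lambda^2$ disjoint translates of $\La_m$. If the event in \eqref{eq:big} occurs in each of them, then $W_{3w}(U)\ge(1-\eta)\lambda^2ys(m)\ge k$. We combine the proposition with \eqref{eq:makemax} and let $n\to\infty$. This gives
\[
 f(x)\ge c\,F(x)\Big[\big(e^{-C_K'}\bar F(y)\big)^{\lambda^2}-e^{-c_K'\lambda^3}\Big],
\]
with constants $c_K',C_K'>0$ which do not depend on $x$ or $y$. As $x\to\infty$ the last term is negligible, so
\[
 \limsup_{x\to\infty}\big(-x^{-2/\beta}\log f(x)\big)\le\frac{C_K'-\log\bar F(y)}{((1-2\eta)y)^{2/\beta}} .
\]
Let $y\to\infty$ along a sequence which realizes $a_+$, and then let $\eta\downarrow0$.
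\end{proof}

\subsection{The cluster of the origin}

\begin{proof}[Proof of Theorem \ref{thm:origin}]
We may assume that $k$ is large. Write $r=r_k$, so that $s(r)/4\le k\le s(r)$. By translation invariance and Corollary \ref{cor:steer},
\[
 |\La_r|\,\P(|\mathcal C(O)|=k)\ge k\,\P(\mathcal E(r,k))\ge c,
\]
which is the lower bound.

For the upper bound we split according to the diameter $d$ of $\mathcal C(O)$. By translation invariance, \eqref{eq:makemax}, \eqref{eq:below} and Theorem \ref{thm:main},
\[
 |\La_r|\,\P(|\mathcal C(O)|=k,\ d<r)\le k\,\E N_{2r,k}\le k\,\frac{\P(\M_{2r}=k)}{\P(\M_{2r}<k)}\le C .
\]
Now let $\ell\ge r$ and $n=3\ell$. Taking the geometric mean of the bounds in Lemmas \ref{lem:many}(i) and \ref{lem:joint}, we get, for $i\le j$,
\[
 |\E[\ee(\theta S_i);N=j]|\le Ce^{-cj}\exp(-c(|\theta|s(\ell))^{1/2}).
\]
Hence $\P(S_i=k,N=j)\le Ce^{-cj}/s(\ell)$. So the expected number of long clusters of $\La_{3\ell}$ of size $k$ is at most $C/s(\ell)$, and
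\[
 |\La_\ell|\,\P(|\mathcal C(O)|=k,\ \ell\le d<2\ell)\le Ck/s(\ell)\le C .
\]
Dividing by $|\La_\ell|$ and summing over $\ell=r,2r,4r,\dots$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BC12} J. van den Berg and R. Conijn, On the size of the largest cluster in $2D$ critical percolation, \emph{Electron. Commun. Probab.} 17 (2012), no. 58.
\bibitem{BC13} J. van den Berg and R. Conijn, The gaps between the sizes of large clusters in $2D$ critical percolation, \emph{Electron. Commun. Probab.} 18 (2013); arXiv:1310.2019.
\bibitem{BK85} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.
\bibitem{BCKS99} C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Uniform boundedness of critical crossing probabilities implies hyperscaling, \emph{Random Structures Algorithms} 15 (1999), 368--413.
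\bibitem{BCKS01} C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, The birth of the infinite cluster: finite-size scaling in percolation, \emph{Comm. Math. Phys.} 224 (2001), 153--204.
\bibitem{CCK} F. Camia, R. Conijn and D. Kiss, Conformal measure ensembles for percolation and the FK-Ising model, arXiv:1507.01371.
\bibitem{CGN} F. Camia, C. Garban and C. M. Newman, Planar Ising magnetization field II. Properties of the critical and near-critical scaling limits, arXiv:1307.3926.
\bibitem{GPS13} C. Garban, G. Pete and O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, \emph{J. Amer. Math. Soc.} 26 (2013), 939--1024.
\bibitem{G99} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.
\bibitem{J03} A. A. J\'arai, Incipient infinite percolation clusters in $2D$, \emph{Ann. Probab.} 31 (2003), 444--485.
\bibitem{K86} H. Kesten, The incipient infinite cluster in two-dimensional percolation, \emph{Probab. Theory Related Fields} 73 (1986), 369--394.
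\bibitem{K87} H. Kesten, Scaling relations for $2D$-percolation, \emph{Comm. Math. Phys.} 109 (1987), 109--156.
\bibitem{K87b} H. Kesten, A scaling relation at criticality for $2D$-percolation, in \emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems}, IMA Vol. Math. Appl. 8, Springer, 1987.
\bibitem{Ki14} D. Kiss, Large deviation bounds for the volume of the largest cluster in $2D$ critical percolation, \emph{Electron. Commun. Probab.} 19 (2014); arXiv:1404.2118.
\bibitem{LSW02} G. F. Lawler, O. Schramm and W. Werner, One-arm exponent for critical $2D$ percolation, \emph{Electron. J. Probab.} 7 (2002), no. 2.
\bibitem{N08} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} 13 (2008), 1562--1623.
\bibitem{OAI} OpenAI, Conformal limits of critical square-lattice random-cluster interfaces, preprint, October 2026, \texttt{github.com/openai/math}.
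\bibitem{PP11} M. D. Penrose and Y. Peres, Local central limit theorems in stochastic geometry, arXiv:1006.3523.
\end{thebibliography}

\end{document}
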